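\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\overline{W}^{\eta}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{A convexity-based proof that the soft modes of the Kagome and Rotating Squares metamaterials are conformal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Kohn proved a lower bound on the effective energies of the Kagome and Rotating Squares spring lattices, and deduced that the soft modes of both are the compressive conformal maps. We give a short proof of these results. The macroscopic deformation gradient is the average of the gradients on the elastic triangles, with no contribution from the holes. One application of Jensen's inequality therefore reduces the bound to an estimate for a single triangle. We also show that the bound is sharp up to a constant factor.
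\end{abstract}

\section{Introduction}

This paper gives a short, self-contained proof of the main results of Li and Kohn \cite{LK25} on two mechanism-based metamaterials.
\medskip

\noindent{\sc Motivation.}
The Kagome and Rotating Squares metamaterials consist of stiff triangles or squares, hinged at their corners. Turning neighboring pieces in opposite directions shrinks either structure isotropically at no cost. The Kagome lattice has infinitely many other mechanisms \cite{LK23}, so it is far from obvious which macroscopic deformations are free of energy. Li and Kohn call these deformations \emph{soft modes}, and define them as the zeros of an effective energy \cite{LK26}. In \cite{LK25} they show that for both lattices the soft modes are the holomorphic maps whose derivative is bounded by $1$. The substance of this result is a lower bound on the effective energy density.
\medskip

\noindent{\sc Mathematical context.}
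The effective density is an infimum over periodic perturbations of an affine map, so a lower bound must be uniform in the period. The classical tool for this is Jensen's inequality. For a structure with holes it usually gives nothing, because the mean gradient includes the holes, where no energy is stored.

The proof in \cite{LK25}, the only earlier one we know, treats isotropy and compression separately. For isotropy it computes a commutator by singular value decomposition, estimates the angles of deformed triangles, and controls the total error due to flipped triangles. For compression it compares the principal directions with the directions of the springs, one lattice at a time, and then uses the isotropy estimate again. We shall see that Jensen's inequality can replace all of this, apart from a brief estimate on one triangle.
\medskip

\noindent{\sc Main ideas and results.}
The lower bound (Theorem \ref{thm:lower}) follows from three facts.
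\begin{itemize}
\item The macroscopic gradient is the average of the gradients on the triangles alone (Lemma \ref{lem:average}).
\item The expression to be bounded lies below a simple convex function $G$ of the gradient.
\item The energy of a single triangle, flipped or not, controls $G$ (Section \ref{sec:lower}).
\end{itemize}
The two lattices are handled by the same formulas. The characterization of the soft modes (Theorem \ref{thm:soft}) then follows from the lower bound and an explicit mechanism.

Section \ref{sec:more} is not needed for these theorems. There we prove a matching upper bound, which confirms the expectation in \cite[Section 1]{LK25} that the effective density resembles the lower bound. We also extend the lower bound to some other lattices.
\medskip

\noindent{\sc Related literature.}
Each ingredient has antecedents. Our contribution is to combine them at the level of matrices.
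\begin{itemize}
\item Summing along straight lines of springs is an idea of Li and Kohn. Our Lemma \ref{lem:average} is their Lemma 3.3 in \cite{LK25}, read as one matrix identity rather than two vector identities. They also apply Jensen's inequality to individual spring vectors in their compressive bound. The passage from the zero set of the density to holomorphic maps is theirs as well.
\item It is well known that the springs of a triangle control its principal stretches; see \cite[Lemma 4.2]{Th06} and \cite[Lemma 2.2]{LPS13}. We include a short proof of the version we need.
\item For checkerboards of stiff squares, D\"ull, Engl and Kreisbeck \cite{DEK23} identify the macroscopic gradient as a convex combination of two rotations.
\item The counter-rotating mechanisms are classical \cite{GE00,LK23}. Conformal soft modes of the Rotating Squares system were described in \cite{CCHR22,ZNCTP22}.
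\end{itemize}

\section{Problem setup and main results}\label{sec:setup}

We first describe the two lattices in a common notation. Then we recall the effective energy and state the results.

\subsection{The two lattices and their energies}

Let $a=(1,0)$ and $b=(\cos\alpha,\sin\alpha)$, and let $T$ be the triangle with vertices $0,a,b$. Put $L=2\Z a+2\Z b$, and take
\[
\begin{array}{lll}
\alpha=\pi/3, & \Lambda=L & \text{for Kagome},\\[2pt]
\alpha=\pi/2, & \Lambda=L\cup(L+a+b) & \text{for Rotating Squares}.
\end{array}
\]
In both cases $\Lambda$ is an additive group containing $L$. The structure consists of the triangles $x+T$ and $x-T$ for $x\in\Lambda$ (Figure \ref{fig:lattices}). Their vertices are the nodes and their sides are the springs. For Rotating Squares, the triangles are the halves of the black squares of a checkerboard. The number of triangles per unit area is $\nu=1/\sqrt3$ for Kagome and $\nu=1$ for Rotating Squares.

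\begin{figure}[htb]
\centering
\begin{tikzpicture}[x={(0.7cm,0cm)},y={(0.35cm,0.606cm)}]
\foreach \i in {0,2,4}{\foreach \j in {0,2,4}{
 \filldraw[fill=gray!20] (\i,\j)--++(1,0)--++(-1,1)--cycle;
 \filldraw[fill=gray!20] (\i,\j)--++(-1,0)--++(1,-1)--cycle;}}
\filldraw[fill=gray!75] (2,2)--(3,2)--(2,3)--cycle;
\filldraw[fill=gray!75] (2,2)--(1,2)--(2,1)--cycle;
\fill (2,2) circle (2pt) node[below right] {$x$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x=0.6cm,y=0.6cm]
\foreach \i/\j in {0/0,2/0,4/0,0/2,2/2,4/2,0/4,2/4,4/4,1/1,3/1,1/3,3/3}{
 \filldraw[fill=gray!20] (\i,\j)--++(1,0)--++(-1,1)--cycle;
 \filldraw[fill=gray!20] (\i,\j)--++(-1,0)--++(1,-1)--cycle;}
\filldraw[fill=gray!75] (2,2)--(3,2)--(2,3)--cycle;
\filldraw[fill=gray!75] (2,2)--(1,2)--(2,1)--cycle;
\fill (2,2) circle (2pt) node[below right] {$x$};
\end{tikzpicture}
\caption{The Kagome and Rotating Squares lattices. One pair $x\pm T$ is darkened in each.}
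\label{fig:lattices}
\end{figure}

A deformation $u$ is an $\R^2$-valued function on the nodes, extended affinely to each triangle. A triangle on which $u$ has gradient $F$ has energy
\begin{equation}\label{eq:w}
w(F)=S(F)+\frac{|T|}{\eta}\,\chi(F),\qquad
S(F)=\sum_{v\in\{a,\,b,\,b-a\}}\big(|Fv|-|v|\big)^2 .
\end{equation}
Here $\eta>0$ is the penalty constant, $\chi(F)=1$ if $\det F\le0$, and $\chi(F)=0$ otherwise.

Up to a rigid motion of the reference configuration, summing \eqref{eq:w} over the triangles gives exactly the energy of \cite[Section 2.2]{LK25}. Indeed, each unit spring belongs to one triangle. Each diagonal of a black square belongs to two, and has spring constant $2$ in that paper.

\subsection{The effective energy}

Let $u(x)=\lambda x+\psi(x)$, where $\lambda$ is a $2\times2$ matrix and $\psi$ is \emph{$k$-periodic}, that is, invariant under translations in $kL$. Let $F_x^\pm$ be the gradient of $u$ on $x\pm T$. We denote averages over the triangles of one period by
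\[
\avg{g(F)}=\frac{1}{2\,\#(\Lambda/kL)}\sum_{x\in\Lambda/kL}\big(g(F_x^+)+g(F_x^-)\big).
\]
The energy of $u$ per unit area is $\nu\avg{w(F)}$, and the effective energy density is
\begin{equation}\label{eq:cell}
\W(\lambda)=\inf_{k\ge1}\ \inf_{\psi\ k\text{-periodic}}\ \nu\,\avg{w(F)} .
\end{equation}
For a bounded Lipschitz domain $\Omega$ and $u\in H^1(\Omega;\R^2)$, the effective energy is
\[
E^\eta_{\rm eff}(u,\Omega)=\int_\Omega\W(Du)\,dx .
\]

These definitions are justified by \cite[Theorem 2.11 and Lemma 2.16]{LK26}. Shrink the lattice by a factor $\epsilon$, multiply the cell energies by $\epsilon^2$, and sum over the cells compactly contained in $\Omega$. The resulting functionals $\Gamma$-converge to $E^\eta_{\rm eff}$ in the weak topology of $H^1$. As in \cite{LK25}, our starting point is the formula \eqref{eq:cell}.

\subsection{The main results}

Write $\lambda_1\ge\lambda_2\ge0$ for the singular values of the matrix under discussion, and $\|\cdot\|$ for the operator norm, which equals $\lambda_1$. Define
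\[
\Phi(\lambda)=(\lambda_1\mp\lambda_2)^2+(\lambda_1-1)_+^2+(\lambda_2-1)_+^2 ,
\]
with the minus sign if $\det\lambda\ge0$ and the plus sign if $\det\lambda<0$. The first term is a quadratic form in the entries of $\lambda$. We call it $\delta(\lambda)^2$, with $\delta\ge0$:
\begin{equation}\label{eq:delta}
\delta(\lambda)^2=\lambda_1^2+\lambda_2^2-2\det\lambda=(\lambda_{11}-\lambda_{22})^2+(\lambda_{12}+\lambda_{21})^2 .
\end{equation}

The following is Theorem 2.5 of \cite{LK25}, with threshold $\eta_0=1$. We prove it in Section \ref{sec:lower}.

\begin{theorem}\label{thm:lower}
For each of the two lattices there is a constant $C>0$ such that
\begin{equation}\label{eq:lower}
\W(\lambda)\ge C\,\Phi(\lambda)\qquad\text{for all }\lambda\in\R^{2\times2}\text{ and }0<\eta\le1 .
\end{equation}
\end{theorem}

Call $u$ a \emph{compressive conformal map} if $f=u_1+iu_2$ is holomorphic and $|f'|\le1$. The next statement combines Proposition 2.6 and Theorem 2.9 of \cite{LK25}.

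\begin{theorem}\label{thm:soft}
For each of the two lattices and $0<\eta\le1$:
\begin{enumerate}
\item[(a)] $\W(\lambda)=0$ if and only if $\lambda=cR$ with $0\le c\le1$ and $R\in SO(2)$;
\item[(b)] $E^\eta_{\rm eff}(u,\Omega)=0$ if and only if $u$ is a compressive conformal map.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $\W(\lambda)=0$, then $\delta(\lambda)=0$ and $\lambda_1\le1$ by Theorem \ref{thm:lower}. By \eqref{eq:delta}, this means that $\lambda=cR$ with $0\le c\le1$ and $R\in SO(2)$. Conversely, given such a $\lambda$, let $J$ be the rotation by $\pi/2$ and put $M=\sqrt{1-c^2}\,RJ$. Both matrices $\lambda\pm M$ are rotations, so the deformation of Lemma \ref{lem:two} below has zero energy.

(b) By (a), the energy vanishes exactly when the relations $\partial_1u_1=\partial_2u_2$, $\partial_2u_1=-\partial_1u_2$ and $\|Du\|\le1$ hold almost everywhere. Compressive conformal maps satisfy them, since $\|Du\|=|f'|$. Conversely, the first two relations give $\Delta u=0$ in the sense of distributions. Weyl's lemma says that a locally integrable solution of this equation agrees almost everywhere with a smooth function \cite[Corollary 2.2.1]{Jost}. The three relations then hold everywhere, so $f$ is holomorphic and $|f'|\le1$.
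\end{proof}

\section{A geometric argument: the macroscopic gradient is an average}\label{sec:geometry}

The geometry of the lattices enters through two lemmas. The first applies to every competitor in \eqref{eq:cell}, whatever its energy.

\begin{lemma}\label{lem:average}
If $u(x)=\lambda x+\psi(x)$ with $\psi$ $k$-periodic, then $\avg{F}=\lambda$.
\end{lemma}

\begin{proof}
Let $v$ be $a$ or $b$. Since $F_x^+v=u(x+v)-u(x)$ and $F_x^-v=u(x)-u(x-v)$, we have
\[
(F_x^++F_x^-)\,v=2\lambda v+\psi(x+v)-\psi(x-v).
\]
Translation by $2v\in\Lambda$ permutes $\Lambda/kL$, so the $\psi$ terms cancel when we sum over $x$. Thus $\avg{F}v=\lambda v$ for both vectors of the basis $a,b$.
\end{proof}

This already explains why every periodic mechanism is an isotropic compression. In a mechanism each $F_x^\pm$ is a rotation, that is, multiplication by a complex number of modulus $1$. An average of such numbers has modulus at most $1$.

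The second lemma supplies all the test deformations we need.

\begin{lemma}\label{lem:two}
For any matrices $\lambda$ and $M$ there is a $1$-periodic $\psi$ such that $\lambda x+\psi$ has gradient $\lambda+M$ or $\lambda-M$ on every triangle.
\end{lemma}

\begin{proof}
Let $h(s)=\operatorname{dist}(s,2\Z)$ and $\psi(sa+tb)=h(s)Ma+h(t)Mb$. Let $P$ be the parallelogram $\{sa+tb:0\le s,t\le1\}$. Then $\psi$ is $1$-periodic, with gradient $M$ on the $L$-translates of $P$ and gradient $-M$ on those of $-P$. Every triangle lies in one of these parallelograms.
\end{proof}

\section{The lower bound for the effective energy density}\label{sec:lower}

We begin with the estimate for one triangle.

\begin{lemma}\label{lem:triangle}
There is a constant $K$ such that the singular values of every matrix $F$ satisfy
\[
|\lambda_i-1|\le K\sqrt{S(F)},\qquad i=1,2 .
\]
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the unit vectors along $a$, $b$ and $b-a$. A quadratic form that vanishes at these three vectors is zero, by polarization. Hence $\max_j|e_j\cdot Be_j|$ is a norm on symmetric matrices $B$, and $\|B\|\le N\max_j|e_j\cdot Be_j|$ for some constant $N\ge1$.

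Put $s=\sqrt{S(F)}$. The sides of $T$ have length at least $1$, so $\big||Fe_j|-1\big|\le s$. Taking $B=F^TF-I$ gives
\[
|\lambda_i^2-1|\le N\max_j\big||Fe_j|^2-1\big|\le Ns(s+2).
\]
The number $d=|\lambda_i-1|$ satisfies $d+2\le3(\lambda_i+1)$. Therefore
\[
d(d+2)\le3|\lambda_i^2-1|\le3Ns\,(3Ns+2),
\]
and so $d\le3Ns$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let
\[
G(F)=\delta(F)^2+2\,(\|F\|-1)_+^2 .
\]
Clearly $\Phi\le G$. Moreover $G$ is convex: its first term is the nonnegative quadratic form \eqref{eq:delta}, and its second is a convex nondecreasing function of a norm.

Since $\delta(F)=\lambda_1\mp\lambda_2$, Lemma \ref{lem:triangle} gives $\delta(F)\le2K\sqrt{S(F)}+2\chi(F)$. It also gives $(\|F\|-1)_+\le K\sqrt{S(F)}$. Hence, for $\eta\le1$,
\begin{equation}\label{eq:pointwise}
G(F)\le10K^2S(F)+8\chi(F)\le C_0\,w(F),\qquad C_0=\max\{10K^2,\,8/|T|\}.
\end{equation}
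For any $k$ and any $k$-periodic $\psi$, Lemma \ref{lem:average}, Jensen's inequality and \eqref{eq:pointwise} now give
\[
\Phi(\lambda)\le G(\lambda)=G(\avg{F})\le\avg{G(F)}\le C_0\avg{w(F)} .
\]
Taking the infimum yields \eqref{eq:lower} with $C=\nu/C_0$.
\end{proof}

\begin{remark}
For $\eta>1$, inequality \eqref{eq:pointwise} holds with $\eta C_0$ in place of $C_0$. So Theorem \ref{thm:soft} is valid for every $\eta>0$.
\end{remark}

\section{A matching upper bound, and other lattices}\label{sec:more}

The proofs of the main theorems are complete. We close with two further uses of the same ideas.
\medskip

\noindent{\sc Sharpness of the lower bound.}
The deformations of Lemma \ref{lem:two} are optimal up to a constant factor for every $\lambda$, even when $\det\lambda<0$.

\begin{proposition}\label{prop:upper}
For each of the two lattices, $\W(\lambda)\le4\,\Phi(\lambda)$ for all $\lambda$ and all $\eta>0$.
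\end{proposition}

\begin{proof}
In complex notation, write $\lambda z=pz+q\bar z$. Then $\delta(\lambda)=2|q|$ and $\lambda_1=|p|+|q|$. Let $r=\max\{|p|,1+|q|\}$, and choose $m\in\mathbb C$ perpendicular to $p$ with $|m|^2=r^2-|p|^2$, so that $|p\pm m|=r$. Lemma \ref{lem:two} with $Mz=mz$ produces the gradients
\[
F^\pm z=(p\pm m)z+q\bar z .
\]
Their determinant is $r^2-|q|^2>0$, so there is no penalty. For any unit vector $e$,
\[
1\le r-|q|\le|F^\pm e|\le r+|q|=\max\{\lambda_1,\,1+\delta(\lambda)\}\le1+\sqrt{\Phi(\lambda)} .
\]
Hence $w(F^\pm)\le(2+|b-a|^2)\,\Phi(\lambda)$. Finally, $\nu(2+|b-a|^2)$ equals $\sqrt3$ for Kagome and $4$ for Rotating Squares.
\end{proof}

\noindent{\sc Triangles of different sizes.}
Now let $a,b$ be any two linearly independent vectors. Consider a periodic lattice with a finite, nonzero number of penalized triangles per cell. We assume that these triangles have disjoint interiors and that their sides are springs with positive spring constants. As before, $\W(\lambda)$ is the infimum of the energy per unit area over periodic perturbations of $\lambda x$.

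\begin{proposition}\label{prop:other}
The bound \eqref{eq:lower} holds for such a lattice, provided that
\begin{enumerate}
\item[(i)] each triangle has two sides that are translates of $[0,\ell a]$ and $[0,\ell b]$, for some $\ell>0$ depending on the triangle; and
\item[(ii)] for $v=a$ and for $v=b$, the sides parallel to $v$, counted once for each triangle, cover a union of complete lines without overlapping.
\end{enumerate}
\end{proposition}

\begin{proof}
On a triangle with side $[y,y+\ell v]$ we have $\ell Fv=\ell\lambda v+\psi(y+\ell v)-\psi(y)$. By (ii), the initial points of these sides are the same as their final points, and each occurs once in each role. Summing over the triangles of one period therefore gives $\sum\ell F=(\sum\ell)\lambda$.

The proof of Lemma \ref{lem:triangle}, and hence \eqref{eq:pointwise}, applies to any nondegenerate triangle after a change of constants. There are finitely many triangles up to translation, and each spring belongs to at most two triangles. So $\sum\ell\,G(F)$ is at most a constant times the energy of one period. Since $\sum\ell$ is a fixed multiple of the area of that period, Jensen's inequality with weights $\ell$ gives \eqref{eq:lower}.
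\end{proof}

This covers the variants in \cite[Section 5]{LK25} that are built from rhombuses or from similar triangles. We do not treat the remaining variant there, which is built from quadrilaterals with equal diagonals.

\end{document}
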